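\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{Presentation length is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $c(G)$ be the least total length of the relators in a finite presentation of the group $G$. Delzant \cite{De} showed that if each relator is first discounted by two letters, the resulting invariant is additive under free products. We show that $c$ itself is not: for distinct odd primes $p, q$ there are finite $p$-groups $G$ and finite $q$-groups $H$ with $c(G*H)/(c(G)+c(H))$ arbitrarily close to $2/3$. Indeed, no discount smaller than two gives an additive invariant.
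\end{abstract}

\maketitle

One expects that the most economical way to describe a sum is to describe each summand separately. Several basic theorems bear this out. By Grushko \cite{Gr}, the number of generators of a group is additive under free product. By Haken \cite{Ha} and Matveev \cite{Ma}, the Heegaard genus and the complexity of a closed orientable $3$-manifold are additive under connected sum. And by Delzant \cite{De}, so is the number of triangles needed to present a group, again under free product.

Perhaps the most obvious measure of a presentation is missing from this list: the number of letters it takes to write down the relators. Matveev and Pervova \cite{MP} called its minimum the {\em complexity} of the group, and used it to bound the complexity of $3$-manifolds from below. It has since been studied, side by side with Delzant's invariant, by Kapovich-Schupp \cite{KS} and Pervova-Petronio \cite{PP}. To my knowledge it has not been decided whether it too is additive. We show that it is not, and that as much as a third of the letters can be saved.

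The closest earlier result is that of Hog, Lustig and Metzler \cite{HLM}, who found that the deficiency of groups is not additive; see also \cite{BT}. Their idea, which we will use, is that if elements $u$ and $v$ are already known to have coprime orders, then the two relations $u = 1$, $v = 1$ can be replaced by the one relation $u = v$. This saves a relator, but it does not save a single letter. To save letters we will use generators that lie in neither factor. The mechanism can be seen in miniature in Section \ref{sect:hexagon}, which may be read first.

The paper is arranged as follows. Section \ref{sect:intro} recalls what is known and states the theorem. Section \ref{sect:count} gives a homological lower bound for length, and Section \ref{sect:share} shows how two groups can share their relators. We then need groups for which the lower bound is nearly sharp and almost every relator can be shared. These are built in Sections \ref{sect:abels} and \ref{sect:grid}, and the estimates are assembled in Section \ref{sect:final}.

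\section{Introduction and Review} \label{sect:intro}

All presentations will be finite. The length of a word $r$ is denoted $|r|$, a relation $u = v$ stands for the relator $uv^{-1}$, and $[u,v] = uvu^{-1}v^{-1}$. The {\em length} of a presentation is the sum of the lengths of its relators.

\begin{defin} \label{defin:c}
For $G$ a finitely presented group and $\theta$ a real number, let $c_\theta(G)$ be the least value of
$$\sum_{i} \max\{|r_i| - \theta,\ 0\}$$
over all presentations $\langle x_1, x_2, \ldots \mid r_1, r_2, \ldots \rangle$ of $G$. The {\em complexity} of $G$ is $c(G) = c_0(G)$, and the {\em $T$-invariant} of $G$ is $T(G) = c_2(G)$.
\end{defin}

In \cite{KS} the complexity is called the non-reduced $T$-invariant. By introducing new generators, a relator of length $\ell \geq 3$ can be cut into $\ell - 2$ relators of length three; this is the sense in which $T$ counts triangles.

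Placing presentations of $G$ and $H$ side by side shows that always $c_\theta(G*H) \leq c_\theta(G) + c_\theta(H)$. For $\theta = 2$ there is equality:

\begin{thm}[Delzant \cite{De}] \label{thm:delzant}
For all finitely presented groups $G$ and $H$, $T(G*H) = T(G) + T(H)$.
\end{thm}

For groups with no element of order two, $T \leq c \leq 3T$ (see \cite{KS}, \cite{PP}). So for such groups
\begin{equation} \label{eq:known}
\tfrac13 \big(c(G) + c(H)\big) \leq c(G*H) \leq c(G) + c(H).
\end{equation}
The question is whether the inequality on the right can be strict. Here is the answer.

\begin{thm} \label{thm:main}
Suppose $p$ and $q$ are distinct odd primes. For each $k \geq 1$ there are a finite $p$-group $G_k$ and a finite $q$-group $H_k$ so that, with $n_k = k3^{k-1}$ and for every $\theta \leq 2$,
\begin{align*}
c_\theta(G_k) &= (3 - \theta)n_k + O(3^k), \\
c_\theta(H_k) &= (3 - \theta)n_k + O(3^k), \\
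c_\theta(G_k * H_k) &= (4 - \theta)n_k + O(3^k).
\end{align*}
\end{thm}

Throughout, implied constants depend only on $p$, $q$ and $\theta$. Since $3^k/n_k \to 0$, the case $\theta = 0$ gives:

\begin{cor} \label{cor:main}
Complexity is not additive under free products, even of finite groups. In fact
$$\lim_{k \to \infty} \frac{c(G_k * H_k)}{c(G_k) + c(H_k)} = \frac23.$$
\end{cor}

The other values of $\theta$ show that Theorem \ref{thm:delzant} sits exactly at the threshold.

\begin{cor} \label{cor:threshold}
The invariant $c_\theta$ is additive under free products if and only if $\theta \geq 2$, and in that case it is a constant multiple of $T$.
\end{cor}

\begin{proof}
If $\theta < 2$ then $4 - \theta < 2(3 - \theta)$, so additivity fails by Theorem \ref{thm:main}.

Suppose $2 \leq \theta \leq 3$. Cutting relators into triangles shows that $c_\theta \leq (3-\theta)T$. The reverse inequality holds because, for $\ell \geq 3$,
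$$(\ell - \theta) - (3-\theta)(\ell - 2) = (\theta - 2)(\ell - 3) \geq 0.$$
So $c_\theta = (3 - \theta)T$, which is additive by Theorem \ref{thm:delzant}. If $\theta \geq 3$, cutting into triangles shows that $c_\theta = 0$.
\end{proof}

Note: Theorem \ref{thm:delzant} enters the proof of Theorem \ref{thm:main} only to bound $c_\theta(G_k * H_k)$ from {\em below}. The failure of additivity does not depend on it.

\section{Counting long relators} \label{sect:count}

Let $p$ be an odd prime, and for a group $G$ let $h_p(G) = \dim H_2(G; \F_p)$. We need one standard fact (see \cite{St}): if $K$ is a normal subgroup of a group $Q$, there is an exact sequence
\begin{equation} \label{eq:five}
H_2(Q; \F_p) \to H_2(Q/K; \F_p) \to K/[Q,K]K^p \to H_1(Q; \F_p).
\end{equation}
Call a relator {\em long} if its length is at least three.

\begin{lemma} \label{lemma:long}
Every presentation of $G$ has at least $h_p(G)$ long relators.
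\end{lemma}

\begin{proof}
Suppose there are $m$ long relators, and let $Q$ be the group obtained by omitting them. In the resulting presentation of $Q$, a relator of length one, or of length two and involving two different generators, can be used to eliminate a generator. This lengthens no other relator. When no more eliminations are possible, each relator is either freely trivial or of the form $x^{\pm 2}$. Thus $Q$ is a free product of copies of $\Z$ and $\Z/2$ and, since $p$ is odd, $H_2(Q; \F_p) = 0$.

Now $G = Q/K$, where $K$ is the normal closure of $m$ elements. These elements span $K/[Q,K]K^p$, so (\ref{eq:five}) gives $h_p(G) \leq m$.
\end{proof}

\begin{cor} \label{cor:lower}
For any finitely presented group $G$, $T(G) \geq h_p(G)$. Moreover, for $\theta \leq 2$,
$$c_\theta(G) \geq T(G) + (2 - \theta)h_p(G) \geq (3 - \theta)h_p(G).$$
\end{cor}

\begin{proof}
A long relator $r$ contributes $(|r| - 2) + (2 - \theta)$ to the sum in Definition \ref{defin:c}, and $|r| - 2 \geq 1$. The other relators contribute a non-negative amount, and contribute nothing when $\theta = 2$. Apply Lemma \ref{lemma:long}.
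\end{proof}

The same exact sequence tells us how to make $h_p$ large.

\begin{lemma} \label{lemma:central}
Suppose $Q$ is generated by $d$ elements and $K$ is a normal subgroup. Suppose $\rho$ is a homomorphism defined on $Q$ so that $\rho(K)$ is central in $\rho(Q)$ and isomorphic to $(\Z/p)^m$. Then $h_p(Q/K) \geq m - d$.
\end{lemma}

\begin{proof}
By hypothesis $\rho$ kills $[Q,K]K^p$, so $K/[Q,K]K^p$ has dimension at least $m$. The last term of (\ref{eq:five}) has dimension at most $d$.
\end{proof}

\section{Sharing relators: mixed generators} \label{sect:share}

Let $\Lambda$ be a finite connected graph with oriented edges and a base vertex $o$. A {\em labelling} of $\Lambda$ in a group $A$ assigns an element $a(e) \in A$ to each edge $e$. Extend the labelling to edge paths by reading from left to right:
$$a(e_1^{\epsilon_1} \cdots e_j^{\epsilon_j}) = a(e_1)^{\epsilon_1} \cdots a(e_j)^{\epsilon_j}.$$
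In particular there is a homomorphism $a: \pi_1(\Lambda, o) \to A$.

\begin{defin} \label{defin:quotient}
$A/\Lambda$ denotes the quotient of $A$ by the normal closure of $a(\pi_1(\Lambda, o))$. A presentation of $A$ {\em displays} the labelling if each label $a(e)$ is one of its generators. (One generator may serve for many edges.)
\end{defin}

Suppose the same graph has labellings $a$ in $A$ and $b$ in $B$, displayed by presentations $\calP_A$ and $\calP_B$. Form a presentation $\calP$ from the disjoint union of $\calP_A$ and $\calP_B$ by adding
\begin{itemize}
\item a {\em mixed generator} $m_x$ for each vertex $x$ of $\Lambda$,
\item the relation $m_o = 1$, and
\item for each edge $e$, running from $x$ to $y$, the relation
\begin{equation} \label{eq:edge}
a(e)\, m_y = m_x\, b(e).
\end{equation}
\end{itemize}
The relations (\ref{eq:edge}) have length four.

\begin{prop}[Sharing] \label{prop:share}
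If $A$ and $B$ are finite groups of coprime order, then $\calP$ is a presentation of $(A/\Lambda) * (B/\Lambda)$.
\end{prop}

\begin{proof}
Choose a maximal tree in $\Lambda$ and let $\omega_x$ be the path in the tree from $o$ to $x$. By induction on the length of $\omega_x$, the relation $m_o = 1$ and the relations (\ref{eq:edge}) for edges of the tree are together equivalent to
$$m_x = a(\omega_x)^{-1}\, b(\omega_x) \quad \text{for all vertices } x.$$
Use these to eliminate the mixed generators. For an edge $e$ from $x$ to $y$ that is not in the tree, (\ref{eq:edge}) then becomes $a(\lambda_e) = b(\lambda_e)$, where $\lambda_e$ is the loop $\omega_x e \omega_y^{-1}$. So $\calP$ presents the quotient of $A * B$ by the relations $a(\lambda_e) = b(\lambda_e)$.

In this quotient the element $a(\lambda_e) = b(\lambda_e)$ has order dividing both $|A|$ and $|B|$, so it is trivial. (This is the step borrowed from \cite{HLM}.) Hence each of these relations can be replaced by the pair $a(\lambda_e) = 1$, $b(\lambda_e) = 1$. Since the loops $\lambda_e$ generate $\pi_1(\Lambda, o)$, the quotient is $(A/\Lambda) * (B/\Lambda)$.
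\end{proof}

Taking $B$ to be trivial, and erasing the letters $b(e)$, gives:

\begin{cor} \label{cor:single}
$A/\Lambda$ has a presentation whose relators are those of $\calP_A$, one relator of length one, and one relator of length three for each edge of $\Lambda$.
\end{cor}

So an edge costs $3 + 3$ letters if the two quotients are presented separately, and $4$ letters if they are presented together. By itself this proves nothing, since there may be far better ways to present $A/\Lambda$. To rule that out by Corollary \ref{cor:lower} we need $h_p(A/\Lambda)$ to be almost as large as the number of edges of $\Lambda$. At the same time the length of $\calP_A$ has to be negligible compared with that number. In particular there must be many fewer labels than edges.

\section{A $p$-group with a short presentation and a large center} \label{sect:abels}

The group $A$ will be a finite version of Abels' group of triangular $4 \times 4$ matrices \cite{Ab}, with the root subgroups made abelian by a device of Baumslag \cite{Ba}. (For Abels' group in positive characteristic see also \cite{CT}.) We need to control the presentation, so the argument is given in full.

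Let $p$ be an odd prime, let $N > 1$ be a power of $p$, and let $R$ be the ring $\F_p[t]/(t^N - 1)$. In $R$ we have $(2t - 1)^N = 2t^N - 1 = 1$. So there is a homomorphism $\varepsilon$ from the additive group $W = (\Z/N)^2$ to the units of $R$, given by
$$\varepsilon(i,j) = t^i(2t - 1)^j.$$
Let $D = W \times W \cong (\Z/N)^4$. Call the five symbols $12, 13, 23, 24, 34$ {\em roots}, and for each root $\alpha$ define a surjection $\chi_\alpha: D \to W$ by these values on $(w_2, w_3) \in D$:
$$\chi_{12} = -w_2, \quad \chi_{13} = -w_3, \quad \chi_{23} = w_2 - w_3, \quad \chi_{24} = w_2, \quad \chi_{34} = w_3.$$
Three things are evident:
\begin{itemize}
\item Each $\ker \chi_\alpha$ is generated by two words of length at most two in the four standard generators of $D$.
\item $\chi_{13} = \chi_{12} + \chi_{23}$ and $\chi_{24} = \chi_{23} + \chi_{34}$.
\item For distinct roots $\alpha, \beta$ the map $(\chi_\alpha, \chi_\beta): D \to W \times W$ is onto, unless $\{\alpha, \beta\}$ is $\{12, 24\}$ or $\{13, 34\}$.
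\end{itemize}

Define a group $A = A(p, N)$ as follows. There are nine generators: the four generators of $D$, and a generator $u_\alpha$ for each root $\alpha$. The first relations are these:
\begin{itemize}
\item[(R1)] The generators of $D$ commute, and their $N$th powers are trivial.
\item[(R2)] Each $u_\alpha$ commutes with the two generators of $\ker \chi_\alpha$.
\end{itemize}
Given (R1) and (R2), for $w \in W$ we can unambiguously write $u_\alpha(w) = \delta u_\alpha \delta^{-1}$, where $\delta \in D$ is any element with $\chi_\alpha(\delta) = w$. The remaining relations are these:
\begin{itemize}
\item[(R3)] For each root $\alpha$,
$$u_\alpha^p = 1, \qquad [u_\alpha, u_\alpha(1,0)] = 1, \qquad u_\alpha(0,1) = u_\alpha^{-1}\, u_\alpha(1,0)^2.$$
\item[(R4)] $[u_{12}, u_{23}] = u_{13}$ and $[u_{23}, u_{34}] = u_{24}$.
\item[(R5)] $[u_\alpha, u_\beta] = 1$ when $\{\alpha, \beta\}$ is one of the six pairs
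$$\{12, 13\},\ \{12, 34\},\ \{24, 13\},\ \{24, 34\},\ \{23, 13\},\ \{23, 24\}.$$
\end{itemize}

\begin{lemma} \label{lemma:short}
By adding generators, the presentation of $A$ can be given length $O(\log N)$.
\end{lemma}

\begin{proof}
Apart from the four $N$th powers in (R1), the relators can be written so that they do not depend on $N$. If $N = p^j$, replace each relation $\delta^N = 1$ by the relations $\delta_1 = \delta^p,\ \delta_2 = \delta_1^p,\ \ldots,\ \delta_j = \delta_{j-1}^p,\ \delta_j = 1$, in new generators $\delta_i$.
\end{proof}

\begin{prop} \label{prop:finite}
$A$ is a finite $p$-group.
\end{prop}

\begin{proof}
Let $U_\alpha$ be the subgroup generated by the elements $u_\alpha(w)$, $w \in W$. Conjugation by $\delta \in D$ takes $u_\alpha(w)$ to $u_\alpha(w + \chi_\alpha(\delta))$.
\medskip

{\bf Claim 1:} Each $U_\alpha$ is a finite abelian $p$-group.

{\em Proof of Claim 1:} For $i \in \Z$ put $s_i = u_\alpha(i, 0)$. We show by induction on $j$ that $s_i$ and $s_{i'}$ commute whenever $|i - i'| \leq j$. For $j = 1$ this follows by conjugating the second relation of (R3). Assume it for $j$. Conjugate $[s_0, s_j] = 1$ by an element $\delta$ with $\chi_\alpha(\delta) = (0,1)$. By the third relation of (R3) and its conjugates, the result is that
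$$s_0^{-1}s_1^2 \quad \text{commutes with} \quad s_j^{-1}s_{j+1}^2.$$
By the inductive assumption $s_1$ commutes with $s_j^{-1}s_{j+1}^2$, so $s_0$ does too. Since $s_0$ commutes with $s_j$, it commutes with $s_{j+1}^2$. But $s_{j+1}$ has odd order, so $s_0$ commutes with $s_{j+1}$. Conjugating gives $[s_i, s_{i+j+1}] = 1$ for all $i$, completing the induction.

The conjugates of the third relation of (R3) also show, by induction on $j \geq 0$, that every $u_\alpha(i,j)$ lies in the group generated by the $s_i$. So $U_\alpha$ is abelian, and it is generated by finitely many elements of order dividing $p$. This proves Claim 1.
\medskip

For each of the eight pairs of roots that appear in a commutator in (R4) or (R5), the map $(\chi_\alpha, \chi_\beta)$ is onto. So conjugating (R4) by elements of $D$ gives, for all $w, w' \in W$,
\begin{equation} \label{eq:steinberg}
\begin{aligned}
{}[u_{12}(w), u_{23}(w')] &= u_{13}(w + w'), \\
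[u_{23}(w), u_{34}(w')] &= u_{24}(w + w'),
\end{aligned}
\end{equation}
and conjugating (R5) shows that $U_\alpha$ and $U_\beta$ commute for each of the six pairs listed there. In particular the subgroups
$$P = \langle U_{12}, U_{24} \rangle \quad \text{and} \quad P' = \langle U_{13}, U_{34} \rangle$$
commute with each other, so $P \cap P'$ is central in the group $PP'$.
\medskip

{\bf Claim 2:} $PP'$ is a finite $p$-group.

{\em Proof of Claim 2:} Given $w, w' \in W$, put
$$f = u_{12}(w), \quad g = u_{24}(w'), \quad f' = u_{13}(w), \quad g' = u_{34}(w').$$
By (\ref{eq:steinberg}), conjugation by $u_{23}$ takes $f$ to $f'^{-1}f$ and takes $g'$ to $gg'$. Since $f$ and $g'$ commute, so do these conjugates. As $f, g \in P$ and $f', g' \in P'$, this says
$$1 = [f'^{-1}f,\ gg'] = [f, g]\,[f'^{-1}, g'].$$
Hence both $[f,g]$ and $[f'^{-1}, g']$ lie in $P \cap P'$. Together with Claim 1, this shows that any two of the generators of $PP'$ commute modulo the central subgroup $P \cap P'$. So $PP'$ is nilpotent. It is generated by finitely many elements of order dividing $p$, so it is a finite $p$-group. This proves Claim 2.
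\medskip

Each generator of $U_{23}$ commutes with $U_{13}$ and $U_{24}$ and, by (\ref{eq:steinberg}), conjugates $U_{12}$ and $U_{34}$ into $PP'$. So $U_{23}$ normalizes $PP'$, and $PP'U_{23}$ is a finite $p$-group. This group is normalized in turn by the image of the finite $p$-group $D$, and together they generate $A$.
\end{proof}

It remains to see that $A$ is large. For $r \in R$ and $1 \leq i < j \leq 4$, let $E_{ij}(r)$ be the $4 \times 4$ matrix that differs from the identity only in having $r$ in position $(i,j)$.

\begin{lemma} \label{lemma:rho}
There is a homomorphism $\rho: A \to GL_4(R)$ with $\rho(u_\alpha(w)) = E_\alpha(\varepsilon(w))$ for each root $\alpha$ and each $w \in W$. Every matrix $E_{14}(r)$ commutes with $\rho(A)$.
\end{lemma}

\begin{proof}
Send $(w_2, w_3) \in D$ to the diagonal matrix with entries $1, \varepsilon(w_2), \varepsilon(w_3), 1$, and send $u_\alpha$ to $E_\alpha(1)$. The image of $\delta \in D$ conjugates $E_\alpha(r)$ to $E_\alpha(\varepsilon(\chi_\alpha(\delta))\,r)$. This gives (R2) and the stated formula, and (R1) is clear. (R3) holds because $E_\alpha(r)E_\alpha(r') = E_\alpha(r + r')$ and $\varepsilon(0,1) = -1 + 2t$. (R4) and (R5) are the usual commutation rules for elementary matrices. Finally, $E_{14}(r)$ commutes with any upper triangular matrix whose first and last diagonal entries are $1$.
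\end{proof}

\section{Labelling the lines of a grid} \label{sect:grid}

Fix $k \geq 1$ and consider the grid $\{0,1,2\}^k$. A {\em line} is a set of three points that agree in all coordinates but one. There are $n_k = k3^{k-1}$ lines. The {\em color} of a point is the sum of its coordinates mod $3$. Each line $e$ contains exactly one point of each color; call these $x(e), y(e), z(e)$, of colors $0, 1, 2$ respectively.

\begin{defin} \label{defin:graph}
$\Lambda_k$ is the graph whose vertices are the points of color $0$ or $1$, and in which each line $e$ is an edge from $x(e)$ to $y(e)$. The base vertex $o$ is the origin.
\end{defin}

Starting at a point of color $0$, a path of two edges can raise any one coordinate by $1$ and lower any other by $1$, mod $3$. Such moves connect all points of color $0$, and each point of color $1$ is adjacent to one of these. So $\Lambda_k$ is connected, and
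\begin{equation} \label{eq:betti}
\dim H_1(\Lambda_k; \F_p) = n_k - 2 \cdot 3^{k-1} + 1.
\end{equation}
Notice that the graph does not depend on $p$. The points of color $2$, so far unused, will provide the labels.

In $\F_p^2$ let $v_0 = (1,0)$, $v_1 = (0,1)$ and $v_2 = (-1,-1)$. Let $V = (\F_p^2)^{\otimes k}$, and to each point $x = (x_1, \ldots, x_k)$ of the grid assign the vector
$$v_x = v_{x_1} \otimes \cdots \otimes v_{x_k} \in V.$$
The $v_x$ with $x \in \{0,1\}^k$ are a basis of $V$. Since $v_0 + v_1 + v_2 = 0$, for every line $e$ we have
\begin{equation} \label{eq:line}
v_{x(e)} + v_{y(e)} + v_{z(e)} = 0.
\end{equation}
There are many more of these linear relations than there are points, so they are highly redundant. The next lemma says that in the tensor square the lines become independent.

\begin{lemma} \label{lemma:independent}
The $n_k$ tensors $v_{y(e)} \otimes v_{z(e)} \in V \otimes V$ are linearly independent.
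\end{lemma}

\begin{proof}
It suffices to prove this for their images under a linear map, namely for the tensors
$$\tau_e = v_{y(e)} \otimes v_{z(e)} - v_{z(e)} \otimes v_{y(e)}.$$
In $\F_p^2 \otimes \F_p^2$ the three elements $\sigma_i = v_i \otimes v_i$, $i = 0, 1, 2$, are a basis for the symmetric tensors. Since $p$ is odd, adding $\sigma_* = v_0 \otimes v_1 - v_1 \otimes v_0$ gives a basis for all of $\F_p^2 \otimes \F_p^2$. Note that $v_i \otimes v_j - v_j \otimes v_i = \pm\sigma_*$ whenever $i \neq j$.

Reorder factors to identify $V \otimes V$ with $(\F_p^2 \otimes \F_p^2)^{\otimes k}$. This space has a basis consisting of the products $\sigma_{i_1} \otimes \cdots \otimes \sigma_{i_k}$, with each index in $\{0,1,2,*\}$. If $e$ is a line on which the $j$th coordinate varies, then $y(e)$ and $z(e)$ agree in all other coordinates. So $\tau_e$ is, up to sign, the basis element whose $j$th index is $*$ and whose other indices are the constant coordinates of $e$. Different lines give different basis elements.
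\end{proof}

Now let $N$ be the least power of $p$ with $N \geq 4^k$, so $\log N = O(k)$, and let $A$, $R$ and $\rho$ be as in Section \ref{sect:abels}. For $x \in \{0,1\}^k$ let $\bar{x}$ be the integer, $0 \leq \bar{x} < 2^k$, with binary digits $x$. Define linear maps $\phi, \psi: V \to R$ on the basis by
$$\phi(v_x) = t^{\bar{x}}, \qquad \psi(v_x) = t^{2^k \bar{x}}.$$
The linear map $\mu: V \otimes V \to R$ given by $\mu(v \otimes v') = \phi(v)\psi(v')$ takes a basis to $1, t, \ldots, t^{4^k - 1}$, so it is injective.

Let $\calH$ be the set $V \times (V \otimes V)$ with the group law
$$(v, \xi)(v', \xi') = (v + v',\ \xi + \xi' + v \otimes v').$$
Send $(v, \xi)$ to the matrix that differs from the identity only in having $\phi(v), \psi(v), \mu(\xi)$ in positions $(1,2), (2,4), (1,4)$ respectively. Multiplying two such matrices shows that this is a homomorphism, and it is injective because $\phi$ and $\mu$ are. So we regard $\calH$ as a subgroup of $GL_4(R)$. The element $(0, \xi)$ is $E_{14}(\mu(\xi))$, which is central in $\calH$ and commutes with $\rho(A)$.

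\begin{lemma} \label{lemma:labels}
$A$ has a presentation of length at most $9 \cdot 3^k + O(k)$ that includes, for each point $z$ of color $2$, a generator $a_z$ with
$$\rho(a_z) = (v_z,\ v_z \otimes v_z) \in \calH.$$
\end{lemma}

\begin{proof}
Begin with the presentation of Lemma \ref{lemma:short}. We add generators one at a time, each with a relation that expresses it in terms of earlier generators; this does not change the group. The first goal is to have, for every point $z$ of the grid, generators $f_z$ and $g_z$ with
\begin{equation} \label{eq:fg}
\rho(f_z) = E_{12}(\phi(v_z)), \qquad \rho(g_z) = E_{24}(\psi(v_z)).
\end{equation}

Let $\delta$ be the generator of $D$ with $w_2 = (1,0)$ and $w_3 = 0$. By squaring $k$ times, at a cost of $3k$ letters, introduce a generator $\gamma$ equal to $\delta^{2^k}$. For the origin put $f_o = u_{12}$ and $g_o = u_{24}$. For $z, z' \in \{0,1\}^k$ with $\bar{z} = \bar{z}' + 1$ put
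$$f_z = \delta^{-1} f_{z'} \delta, \qquad g_z = \gamma g_{z'} \gamma^{-1}.$$
Then for $z \in \{0,1\}^k$ we have $f_z = u_{12}(\bar{z}, 0)$ and $g_z = u_{24}(2^k\bar{z}, 0)$, so (\ref{eq:fg}) holds by Lemma \ref{lemma:rho}.

For the other points $z$, induct on the number of coordinates equal to $2$. Choose one such coordinate, let $z'$ and $z''$ be obtained by changing it to $0$ and $1$, and define $f_z, g_z$ by
$$f_z f_{z'} f_{z''} = 1, \qquad g_z g_{z'} g_{z''} = 1.$$
Then (\ref{eq:fg}) follows from (\ref{eq:line}). Altogether the $f_z$ and $g_z$ have used $2 \cdot 3^k$ relations, each of length at most four.

Finally, for each of the $3^{k-1}$ points $z$ of color $2$ put $a_z = f_z g_z$, a relation of length three. By (\ref{eq:fg}), $\rho(a_z)$ has entries $\phi(v_z), \psi(v_z), \phi(v_z)\psi(v_z)$ in positions $(1,2), (2,4), (1,4)$, as required.
\end{proof}

Label $\Lambda_k$ in $A$ by $a(e) = a_{z(e)}$. The presentation of Lemma \ref{lemma:labels} displays this labelling.

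\begin{prop} \label{prop:homology}
$h_p(A/\Lambda_k) \geq n_k - 2 \cdot 3^{k-1} - 8$.
\end{prop}

\begin{proof}
Assign an element of $\calH$ to each vertex of $\Lambda_k$ by putting $\pi(x) = (v_x, 0)$ if $x$ has color $0$, and $\pi(y) = (-v_y, 0)$ if $y$ has color $1$. Let $e$ be a line, with points $x, y, z$ of colors $0, 1, 2$. By (\ref{eq:line}),
\begin{align*}
\pi(x)\, \rho(a(e)) &= (v_x + v_z,\ (v_x + v_z) \otimes v_z) \\
&= (-v_y,\ -v_y \otimes v_z) = (0,\ -v_y \otimes v_z)\, \pi(y).
\end{align*}
In other words, $\rho(a(e))$ is the product of $\pi(x)^{-1}\pi(y)$ and the central element $(0, -v_y \otimes v_z)$.

Around a loop the terms involving $\pi$ cancel. So if $\lambda \in \pi_1(\Lambda_k, o)$ represents the cycle $\sum_e \nu_e e \in H_1(\Lambda_k; \F_p)$, then
$$\rho(a(\lambda)) = \Big(0,\ -\sum_e \nu_e\, v_{y(e)} \otimes v_{z(e)}\Big).$$
By Lemma \ref{lemma:independent} these elements form a group isomorphic to $H_1(\Lambda_k; \F_p)$. This group is central in $\rho(A)$, so it is also the image under $\rho$ of the normal closure $K$ of $a(\pi_1(\Lambda_k, o))$. Since $A$ is generated by nine elements, the result follows from Lemma \ref{lemma:central} and (\ref{eq:betti}).
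\end{proof}

\section{Conclusion} \label{sect:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Carry out the construction of Section \ref{sect:grid} once for $p$ and once for $q$. By Proposition \ref{prop:finite} this gives labellings of the one graph $\Lambda_k$ in a finite $p$-group $A$ and in a finite $q$-group $B$. Let
$$G_k = A/\Lambda_k, \qquad H_k = B/\Lambda_k.$$

{\bf Upper bounds:} By Lemma \ref{lemma:labels} the labellings are displayed by presentations $\calP_A$ and $\calP_B$ of length $O(3^k)$. These have $O(3^k)$ relators, so they contribute $O(3^k)$ to the sum in Definition \ref{defin:c}, whatever the sign of $\theta$. The graph has $n_k$ edges. Thus Corollary \ref{cor:single} gives
$$c_\theta(G_k),\ c_\theta(H_k) \leq (3 - \theta)n_k + O(3^k)$$
and, since $p \neq q$, Proposition \ref{prop:share} gives
$$c_\theta(G_k * H_k) \leq (4 - \theta)n_k + O(3^k).$$

{\bf Lower bounds:} Let $h = n_k - 2 \cdot 3^{k-1} - 8$. By Proposition \ref{prop:homology}, both $h_p(G_k)$ and $h_q(H_k)$ are at least $h$. Apply Corollary \ref{cor:lower} to $G_k$ with the prime $p$ and to $H_k$ with the prime $q$:
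$$c_\theta(G_k),\ c_\theta(H_k) \geq (3 - \theta)h.$$
In particular $T(G_k), T(H_k) \geq h$, so $T(G_k * H_k) \geq 2h$ by Theorem \ref{thm:delzant}. Also $h_p(G_k * H_k) \geq h$, because $G_k$ is a retract of the free product. So Corollary \ref{cor:lower} gives
$$c_\theta(G_k * H_k) \geq 2h + (2 - \theta)h = (4 - \theta)h.$$
As $h = n_k - O(3^k)$, the bounds agree.
\end{proof}

We have not determined the best constant on the left of (\ref{eq:known}); it lies between $1/3$ and $2/3$. But $2/3$ is the most that the lower bound of Section \ref{sect:count} can detect. For if $G$ and $H$ are any finitely presented groups and $p, q$ are any odd primes, then Theorem \ref{thm:delzant} and Corollary \ref{cor:lower} give
\begin{align*}
c(G*H) &\geq T(G) + T(H) + h_p(G) + h_q(H) \\
&\geq \tfrac23\big(T(G) + 2h_p(G)\big) + \tfrac23\big(T(H) + 2h_q(H)\big).
\end{align*}

\section{The hexagon example} \label{sect:hexagon}

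When $k = 2$ the grid has nine points and six lines, and $\Lambda_2$ is a hexagon. Its vertices, in order, are $00, 10, 12, 22, 21, 01$. Opposite edges have the same point of color $2$, so just three labels $a_1, a_2, a_3$ from the $p$-group $A$ are used, each twice, and likewise three labels $b_1, b_2, b_3$ from the $q$-group $B$. The relations (\ref{eq:edge}) are
\begin{align*}
a_1 m_{10} &= m_{00} b_1, & a_2 m_{10} &= m_{12} b_2, & a_3 m_{22} &= m_{12} b_3, \\
a_1 m_{22} &= m_{21} b_1, & a_2 m_{01} &= m_{21} b_2, & a_3 m_{01} &= m_{00} b_3.
\end{align*}
Start with $m_{00} = 1$ and work around the hexagon:
$$m_{10} = a_1^{-1} \cdot b_1, \qquad m_{12} = a_2 a_1^{-1} \cdot b_1 b_2^{-1}, \qquad \ldots$$
Each mixed generator carries a computation in $A$ on its left and a computation in $B$ on its right, and each relation advances both at once. On returning to $00$ we find
$$a_1 a_2^{-1} a_3 a_1^{-1} a_2 a_3^{-1} = b_1 b_2^{-1} b_3 b_1^{-1} b_2 b_3^{-1}.$$
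The left side has order a power of $p$ and the right side has order a power of $q$. So both are killed, and what remains is the free product of a quotient of $A$ and a quotient of $B$.

With only one loop this is of course wasteful; it would be shorter to write out the two words. But in $\Lambda_k$ each vertex and each label is used $k$ times, so for large $k$ almost every edge closes up a new loop. By Proposition \ref{prop:homology} and Lemma \ref{lemma:long}, all but nine of these independent loops cost at least three letters apiece in any presentation of $G_k$, and three more in any presentation of $H_k$. In the free product four letters do for both.

To be explicit, take $p = 3$, $q = 5$ and $k = 34$. Corollary \ref{cor:lower} and Proposition \ref{prop:homology} give
$$c(G_{34}) + c(H_{34}) \geq 6\,(32 \cdot 3^{33} - 8) = 192 \cdot 3^{33} - 48.$$
For these values the term $O(k)$ in Lemma \ref{lemma:labels} amounts to fewer than $4000$ letters for each prime, so Proposition \ref{prop:share} gives
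$$c(G_{34} * H_{34}) \leq 4 \cdot 34 \cdot 3^{33} + 18 \cdot 3^{34} + 10^4 = 190 \cdot 3^{33} + 10^4.$$
Thus $c(G_{34} * H_{34}) < c(G_{34}) + c(H_{34})$.

\begin{thebibliography}{HLM}

\bibitem[Ab]{Ab} H.~Abels, An example of a finitely presented solvable group, {\em Homological group theory (Durham, 1977)}, London Math. Soc. Lecture Note Ser. {\bf 36}, Cambridge Univ. Press, 1979, 205--211.

\bibitem[Ba]{Ba} G.~Baumslag, A finitely presented metabelian group with a free abelian derived group of infinite rank, {\em Proc. Amer. Math. Soc.} {\bf 35} (1972), 61--62.

\bibitem[BT]{BT} M.~R.~Bridson and M.~Tweedale, Deficiency and abelianized deficiency of some virtually free groups, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 143} (2007), 257--264.

\bibitem[CT]{CT} Y.~Cornulier and R.~Tessera, Dehn function and asymptotic cones of Abels' group, {\em J. Topol.} {\bf 6} (2013), 982--1008.

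\bibitem[De]{De} T.~Delzant, D\'ecomposition d'un groupe en produit libre ou somme amalgam\'ee, {\em J. Reine Angew. Math.} {\bf 470} (1996), 153--180.

\bibitem[Gr]{Gr} I.~Grushko, \"Uber die Basen eines freien Produktes von Gruppen, {\em Mat. Sbornik} {\bf 8} (1940), 169--182.

\bibitem[Ha]{Ha} W.~Haken, Some results on surfaces in 3-manifolds, {\em Studies in Modern Topology}, Math. Assoc. Amer., Prentice Hall, 1968.

\bibitem[HLM]{HLM} C.~Hog, M.~Lustig and W.~Metzler, Presentation classes, 3-manifolds and free products, {\em Geometry and topology (College Park, 1983/84)}, Lecture Notes in Math. {\bf 1167}, Springer, 1985, 154--167.

\bibitem[KS]{KS} I.~Kapovich and P.~Schupp, Delzant's $T$-invariant, Kolmogorov complexity and one-relator groups, {\em Comment. Math. Helv.} {\bf 80} (2005), 911--933.

\bibitem[Ma]{Ma} S.~Matveev, Complexity theory of three-dimensional manifolds, {\em Acta Appl. Math.} {\bf 19} (1990), 101--130.

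\bibitem[MP]{MP} S.~Matveev and E.~Pervova, Lower bounds for the complexity of three-dimensional manifolds, {\em Dokl. Akad. Nauk} {\bf 378} (2001), 151--152.

\bibitem[PP]{PP} E.~Pervova and C.~Petronio, Complexity and $T$-invariant of Abelian and Milnor groups, and complexity of 3-manifolds, arXiv:math/0412187.

\bibitem[St]{St} J.~Stallings, Homology and central series of groups, {\em J. Algebra} {\bf 2} (1965), 170--181.

\end{thebibliography}
\end{document}
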